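\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}

\title{Minimax estimation of the local regularity\\ of weakly dependent functional time series}
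\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax rates for estimating the local H\"older exponent and constant of a weakly dependent functional time series, from $N$ curves with about $\lambda$ noisy measurements each. The upper and lower bounds agree up to constants. They cover random and common designs, every relation between $N$ and $\lambda$, and both differentiable and non-differentiable paths. Existing guarantees require $\lambda\to\infty$. With a random design, our estimators converge at a polynomial rate even with two measurements per curve. They use no presmoothing and satisfy a non-asymptotic concentration bound. We also show that adapting to the second-order exponent of the model costs at most a power of $\log\log N$, and that this cost is unavoidable for sparse data.
\end{abstract}

\section{Introduction}

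In Functional Data Analysis (FDA) each statistical unit is a curve. Curves recorded one after another, such as daily electricity loads, are usually dependent and form a functional time series (FTS). A convenient description of their dependence is the $\mathbb L^p$-$m$-approximability of \citet{HK10}. In practice each of the $N$ curves is measured with error at about $\lambda$ points. These points are either drawn afresh for each curve (independent design) or shared by all curves (common design).

The regularity of the curves governs the choice of smoothing parameters, the attainable rates, and the boundary between sparse and dense data \citep{CY11,ZW16}. For a process $X$ with non-differentiable paths, \citet{GKP22} describe it near a point $t$ by an exponent $H_t$ and a constant $L_t$ such that
\[
\EE\big[\{X(u)-X(v)\}^2\big]=L_t^2|u-v|^{2H_t}\{1+O(|u-v|^{2\beta})\}.
\]
They estimate $H_t$ from neighboring measurements on independent curves. Estimators based on presmoothed curves are studied by \citet{GKP21} and \citet{WPK23}, and are extended to FTS by \citet{MPV24}, the work closest to ours. If the presmoother has quadratic risk of order $\lambda^{-\tau}$, the best rate given by their Theorem~1 is
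\begin{equation}\label{eq:old}
\lambda^{-\tau\beta/(2\beta+2H_t)}+N^{-\beta/(2\beta+2H_t)}.
\end{equation}
All these results need $\lambda\to\infty$. Indeed, \citet{WPK23} set aside designs with very few points per curve on the grounds that the regularity cannot be estimated there. Optimal rates are known for a single Gaussian path, either a noisy fractional Brownian motion \citep{GH07,S22} or a noiseless multifractional one \citep{SH20}. We know of no lower bound for the functional data problem.

In this paper we find the minimax rate in the model of \citet{MPV24}. Suppose the paths have $\delta\ge0$ derivatives and $p\geq4$ moments. Let $H_t$ be the exponent of the last derivative, and $\alpha_t=\delta+H_t$. With an independent design, the minimax rate for $\alpha_t$ is
\begin{equation}\label{eq:new}
N^{-\frac{\beta}{2\beta+pH_t/(p-2)}}+
\begin{cases}
(N\lambda^2\log N)^{-\frac{2\beta}{4\alpha_t+6\beta+1}}&\text{if }\beta<1/2,\\[2pt]
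(N\lambda^2)^{-\frac{2\beta}{4\alpha_t+4\beta+1}}&\text{if }\beta\ge1/2,
\end{cases}
\end{equation}
uniformly in $\lambda\ge2$. A common design adds the term $\lambda^{-2\beta}$. Thus, with an independent design, two points per curve are enough, and the relevant sample size for sparse data is the number of pairs $N\lambda^2$. We also obtain the minimax rate for $L_t^2$, and we study adaptation to $\beta$.

Several ingredients are classical. We compare quadratic variations at two scales \citep{IL97}, remove the noise by using products at distinct points \citep{YMW05}, and weight the observed pairs in the manner of \citet{HT52}. The logarithm in \eqref{eq:new} comes from the sensitivity of $|u-v|^{2H}$ to $H$, which also yields logarithmic gains in \citet{SH20}. Our lower bounds change the exponent below a threshold, as \citet{HW84} did for tail indices, and our study of adaptation follows that of \citet{CK15} for the same problem.

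Section~\ref{sec:model} describes the model. Section~\ref{sec:est} defines the estimators and gives their concentration bound. Section~\ref{sec:rates} contains the minimax and adaptive rates, and Section~\ref{sec:concl} concludes. All proofs are in the Appendix.

\section{The functional time series model}\label{sec:model}

Let $\{X_n\}$ be a strictly stationary sequence of random continuous functions on $I=(0,1]$, and let $X$ have the stationary distribution. We fix an open interval $J\subset I$, a point $t\in J$, and constants $p\ge4$ and $K\ge2$.

\subsection{Data}

We observe the pairs $(Y_{n,i},T_{n,i})$, where
\[
Y_{n,i}=X_n(T_{n,i})+\sigma(T_{n,i})\varepsilon_{n,i},\qquad 1\le n\le N,\quad 1\le i\le M_n.
\]
\begin{enumerate}
\item[(H1)] In the \emph{independent design}, the $M_n\ge2$ have mean $\lambda$ and lie in $[\lambda/K,K\lambda]$, and the $T_{n,i}$ are i.i.d.\ with an unknown density $g$ such that $1/K\le g\le K$ on $J$. In the \emph{common design}, $M_n=\lambda$ and $T_{n,i}=i/\lambda$.
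\item[(H2)] The $\varepsilon_{n,i}$ are i.i.d.\ with mean zero, variance one and fourth moment at most $K$. The unknown function $\sigma^2$ is bounded by $K$ and is $K$-Lipschitz.
\item[(H3)] The families $\{X_n\}$, $\{M_n\}$, $\{T_{n,i}\}$ and $\{\varepsilon_{n,i}\}$ are independent.
\end{enumerate}

\subsection{The local regularity}

Let $\delta\ge0$ be an integer, let $\beta>0$, and let $\nabla^k$ denote the derivative of order $k$. We write
\[
Z(u,v)=\nabla^\delta X(u)-\nabla^\delta X(v),\qquad\theta(u,v)=\EE[Z^2(u,v)],
\]
and define $Z_n$ from $X_n$ in the same way.
\begin{enumerate}
\item[(H4)] The paths have $\delta$ continuous derivatives on $J$, and $\EE[\{\nabla^kX(u)\}^2]\ge1/K$ for $k\le\delta$ and $u\in J$. There are $K$-Lipschitz functions $H:J\to[1/K,1-1/K]$ and $L^2:J\to[1/K,K]$ such that, for $u\le s\le v$ in $J$ with $v-u\le1/K$,
\begin{equation}\label{eq:reg}
\big|\theta(u,v)-L_s^2|u-v|^{2H_s}\big|\le K|u-v|^{2H_s+2\beta}.
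\end{equation}
\end{enumerate}
The parameters of interest are $\alpha_t=\delta+H_t$ and $L_t^2$. The next lemma explains the two cases in \eqref{eq:new}.

\begin{lemma}\label{lem:const}
Under (H4), $H$ is constant on $J$ if $\beta\ge1/2$, and $L$ is constant on $J$ if $\beta>1/2$.
\end{lemma}

\subsection{Weak dependence}

Let $\|f\|=\max_{k\le\delta}\sup_J|\nabla^kf|$ and $\nu_q(U)=(\EE|U|^q)^{1/q}$.
\begin{enumerate}
\item[(H5)] We have $X_n=F(\xi_n,\xi_{n-1},\ldots)$ for a measurable map $F$ and i.i.d.\ variables $\xi_n$. If $\{\xi'_n\}$ is an independent copy of $\{\xi_n\}$ and $X_k^{(k)}=F(\xi_k,\ldots,\xi_1,\xi_0',\xi_{-1}',\ldots)$, then
\[
\nu_p(\|X\|)\le K,\qquad \nu_p(\|X_k-X_k^{(k)}\|)\le Kk^{-3/2},\quad k\ge1.
\]
\end{enumerate}

\begin{definition}
For a given type of design and given $N$ and $\lambda$, let $\Pp(\delta,\beta)$ be the class of distributions satisfying (H1)--(H5).
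\end{definition}

These are the conditions of \citet{MPV24}, with all constants collected in $K$, and with (H5) applied to the derivatives when $\delta\ge1$. We drop their presmoothing conditions. In their place we use the bounds on $M_n/\lambda$ and $g$ in (H1), which they impose for mean estimation. We do not need $g$ to be continuous.

\section{Estimation of the local regularity parameters}\label{sec:est}

In this section $\delta$ is given; it is estimated in Section~\ref{sec:rates}. Put $G=\delta+1$, and fix $w_0>0$ such that $[t,t+32Gw_0]\subset J$. We choose a scale $\Delta$ and a window $w$ with $\Delta\le w\le w_0$, and write $\ell=\log(1/\Delta)$. In the common design we always take $\Delta\ge1/\lambda$.

We work on a lattice $u_j=u_0+j\eta$. In the common design, $m=\lambda$, $\eta=1/\lambda$, and $u_0$ is the first design point not smaller than $t$. In the independent design,
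\[
m=\min\big(M_1,\ldots,M_N,\lceil N^{\log N}\rceil\big),\qquad\eta=\min(\Delta,1/m)/\sqrt N,\qquad u_0=t,
\]
and we keep $m$ measurements, chosen at random, on each curve. Let $R=\lceil\Delta/\eta\rceil$ and $W=\lceil w/\eta\rceil$.

\subsection{Products of nested increments}

Let $\mathsf D_df(s)=f(s+d)-f(s)$, and
\[
A_df(s)=\mathsf D_d^\delta f(s+3Gd)-\mathsf D_d^\delta f(s),\qquad
A'_df(s)=\mathsf D_d^\delta f(s+2Gd)-\mathsf D_d^\delta f(s+Gd).
\]
These two contrasts involve disjoint sets of points, and the coefficients of each sum to zero. For $z\in\{1,2\}$ we can therefore write
\begin{equation}\label{eq:Q}
Q_z(f):=\frac1{WR}\sum_{j=0}^{W-1}\sum_{l=R}^{2R-1}A_{zl\eta}f(u_j)\,A'_{zl\eta}f(u_j)
=\sum_{j\ne j'}\mu_{jj'}\{f(u_j)-f(u_{j'})\}^2.
\end{equation}
Here $-2\mu$ is the symmetric matrix of the quadratic form $Q_z$; it has zero diagonal and zero row sums. Let $\overline Q_z(w)=\EE[Q_z(X)]$. For small windows it is close to $z^{2\alpha_t}L_t^2\gamma_\Delta(H_t)$, where
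\[
\gamma_\Delta(H)=\frac{\gamma(H)}R\sum_{l=R}^{2R-1}(l\eta)^{2\delta+2H},\qquad
\gamma(H)=\EE\big[(2G+V'-V)^{2H}-(G+V'-V)^{2H}\big],
\]
and $V,V'$ are independent sums of $\delta$ independent uniform variables on $[0,1]$. The function $\gamma$ is smooth and positive for $H>0$. If $\delta=0$, then $\gamma(H)=4^H-1$.

\subsection{The estimators and their concentration}

\paragraph*{Pooling step}
In the common design, let $\widehat Q_z(w)=N^{-1}\sum_nQ_z(Y_n)$, where $Y_n(u_j)$ is the measurement of the $n$th curve at $u_j$.

In the independent design, let $x_1<\cdots<x_{Nm}$ be the pooled design points. Let $Y_a$ be the measurement at $x_a$, and $n(a)$ the index of its curve. Define cells and strata by
\[
I_j=[u_j,u_{j+1}),\qquad S_{i,l}=\bigcup_{iB\le j<(i+1)B}I_j\times I_{j+l}\quad(i\ge0,\ l\ge1),\qquad B=\bigg\lceil\frac{\sqrt N}{(Nm\eta)^2}\bigg\rceil .
\]
For a stratum $S$, let $\mu(S)$ be the sum of the $\mu_{jj'}$ with $(u_j,u_{j'})\in S$. Let $P(S)$ be the number of pairs $(x_a,x_b)$ in $S$, whether or not they come from the same curve. Set $\omega_{ab}=\omega_{ba}=\mu(S)/P(S)$ if $(x_a,x_b)\in S$, and give all remaining pairs weight zero. We define
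\[
\widehat Q_z(w)=\frac{Nm-1}{m-1}\sum_{a\ne b}\omega_{ab}\,\one\{n(a)=n(b)\}\,(Y_a-Y_b)^2 .
\]
The leading factor is the inverse of the probability that two pooled points belong to the same curve.

\paragraph*{Local regularity estimators}
Given a second window $h\in[\Delta,w]$, let
\begin{equation}\label{eq:est}
\widehat H_t=\frac{\log\widehat Q_2(w)-\log\widehat Q_1(w)}{2\log2}-\delta+\frac{\log\widehat Q_1(w)-\log\widehat Q_1(h)}{2\ell},
\qquad
\widehat L_t^2=\frac{\widehat Q_1(h)}{\gamma_\Delta(\widehat H_t)}.
\end{equation}
The first two terms of $\widehat H_t$ estimate the average of $H$ over the larger window. The last term replaces it by the average over the smaller one. Here and below, an estimator takes an arbitrary fixed value when its formula is undefined. Put $\kappa_t=2pH_t/(p-2)\in(2H_t,4H_t]$.

\begin{theorem}\label{thm:conc}
Assume (H1)--(H5). There is a constant $C$, depending only on $\delta,\beta,p,K,t,J$, for which the following holds. Let $N\ge C$, $\lambda\ge2$, $\Delta\le1/C$ and $C\Delta^{2\beta}\le\varphi\le1/\ell$. Suppose that either
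\begin{enumerate}
\item[(a)] $w\le\min(h\ell,\ell^{-2})$ and $\varphi\ge Ch$, or
\item[(b)] $H$ is constant on $J$ and $h=w$.
\end{enumerate}
Then
\begin{equation}\label{eq:conc}
\PP\big(|\widehat H_t-H_t|>\varphi\big)\le\frac C{N\varphi^2}\bigg(\frac1{\lambda^2w\Delta^{4\alpha_t+1}}+\frac1{\Delta^{\kappa_t}}\bigg).
\end{equation}
The same bound holds for $\PP(|\widehat L_t^2-L_t^2|>C\varphi\ell)$ in case (a), and in case (b) if $L$ is also constant.
\end{theorem}

\begin{remark}
Theorem 1 of \citet{MPV24} requires $\varphi\gtrsim\lambda^{-\tau/2}\Delta^{-2H_t}$, however large $N$ is. No such restriction appears here. Their factor $\Delta^{-4H_t}$ is also replaced by $\Delta^{-\kappa_t}$, which is of smaller order when $p>4$.
\end{remark}

\section{Minimax and adaptive rates}\label{sec:rates}

Let $N_*=N$ and $\Delta_3=0$ in the independent design, and $N_*=\min(N,\lambda)$ and $\Delta_3=1/\lambda$ in the common design. Limits are taken along arbitrary sequences $(N,\lambda)$ with $N_*\to\infty$. Define
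\[
\Delta_1=\begin{cases}(N\lambda^2\log N_*)^{-1/(4\alpha_t+6\beta+1)},&\beta<1/2,\\ (N\lambda^2)^{-1/(4\alpha_t+4\beta+1)},&\beta\ge1/2,\end{cases}
\qquad\Delta_2=N^{-1/(4\beta+\kappa_t)},
\]
and
\[
\Delta_*=\max(\Delta_1,\Delta_2,\Delta_3),\qquad r=\Delta_*^{2\beta},\qquad
\rho=r\log N_*+\one\{\beta=1/2\}\,(N\lambda^2)^{-1/(4\alpha_t+4)}.
\]

\subsection{Data-driven estimators}

Let $\check H_k$ be the estimator \eqref{eq:est} computed with $k$ in place of $\delta$, and with $\Delta=h=w=N_*^{-1/(8k+12)}$. As in \citet{GKP22}, we stop at the first exponent that is clearly below one:
\[
\widehat\delta=\min\{0\le k\le\log N_*:\ \check H_k<1-1/\log N_*\}.
\]
We estimate $\Delta_*$ by substituting $\widehat\delta$, $\check H_{\widehat\delta}$ and $N^{-1}\sum_nM_n$ for $\delta$, $H_t$ and $\lambda$. Let $\Delta$ be this estimate, rounded up to a power of $2$, and take
\begin{equation}\label{eq:tune}
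h=\Delta^{2\beta},\ \ w=h\ell\quad\text{if }\beta<1/2,\qquad\qquad h=w=w_0\quad\text{if }\beta\ge1/2.
\end{equation}
Formula \eqref{eq:est} with $\widehat\delta$ then gives $\widehat\alpha_t=\widehat\delta+\widehat H_t$ and $\widehat L_t^2$. There is one exception. If $\beta=1/2$, we keep $\widehat H_t$, but compute $\widehat L_t^2$ with both $\Delta$ and $h$ equal to $\Delta'=\max\{\Delta_*,(N\lambda^2)^{-1/(4\alpha_t+4)}\}$, estimated and rounded in the same way. These estimators use $\beta$ and $p$, but not $\delta$, $K$, $g$ or $\sigma$.

\begin{theorem}\label{thm:upper}
For all $\delta\ge0$ and $\beta>0$, and for both designs,
\[
\lim_{x\to\infty}\ \limsup_{N_*\to\infty}\ \sup_{\PP\in\Pp(\delta,\beta)}\PP\big(|\widehat\alpha_t-\alpha_t|>xr\ \text{ or }\ |\widehat L_t^2-L_t^2|>x\rho\big)=0 .
\]
\end{theorem}

\begin{example}
Take an independent design, $\delta=0$, $H_t=\beta=1/2$ and $p=4$. Then $r\asymp(N\lambda^2)^{-1/5}+N^{-1/4}$. This is $N^{-1/5}$ for bounded $\lambda$, and $N^{-1/4}$ as soon as $\lambda\ge N^{1/8}$. With the usual presmoothing exponent $\tau=1/2$, the rate \eqref{eq:old} is $\lambda^{-1/8}+N^{-1/4}$, which reaches $N^{-1/4}$ only when $\lambda\gtrsim N^2$.
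\end{example}

\begin{remark}
Suppose the design is independent and $\log\lambda=O(\log N)$. By Theorem~\ref{thm:upper}, $\widehat L_t^2x^{2\widehat\alpha_t}/(L_t^2x^{2\alpha_t})\to1$ in probability, uniformly over $x\in[(N\lambda)^{-1},1]$. This is what plug-in bandwidth rules require of a regularity estimator. \citet{MPV24} obtain it under the condition $\log N/\log^2\lambda\to0$, whereas here $\lambda$ may be bounded.
\end{remark}

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $\delta\ge0$, $\beta>0$ and $H^\circ\in(0,1)$, and let $K$ be sufficiently large. Let $\Pp^\circ$ be the subclass of $\Pp(\delta,\beta)$ in which $|H_t-H^\circ|\le1/\log N_*$, the curves are independent, $\sigma\equiv1$, and the errors are Gaussian. There is $c>0$ such that, for both designs and all large $N_*$,
\[
\inf_{\widetilde\alpha}\sup_{\PP\in\Pp^\circ}\PP(|\widetilde\alpha-\alpha_t|>cr)\ge\frac14,\qquad
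\inf_{\widetilde L}\sup_{\PP\in\Pp^\circ}\PP(|\widetilde L^2-L_t^2|>c\rho)\ge\frac14,
\]
where the infima are over all estimators.
\end{theorem}

Thus $r$ and $\rho$ are the minimax rates near every value of the exponent, and weak dependence does not affect them. The proof also shows that no uniformly consistent estimator exists in a common design with bounded $\lambda$.

\subsection{The case of an unknown second-order exponent}

Let $\overline r_\beta$ be the rate $r$ computed with $N/\log\log N_*$ in place of $N$ in $\Delta_1$ and $\Delta_2$, leaving $N_*$ unchanged.

\begin{theorem}\label{thm:adapt}
Let $0<\beta_1<\beta_2<\infty$.
\begin{enumerate}
\item There is an estimator $\overline\alpha_t$, which uses $\beta_1,\beta_2,p,K$ but not $\beta$ or $\delta$, such that for every $\delta$ and some constant $C$,
\[
\sup_{\beta\in[\beta_1,\beta_2]}\ \sup_{\PP\in\Pp(\delta,\beta)}\PP(|\overline\alpha_t-\alpha_t|>C\overline r_\beta)\longrightarrow0 .
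\]
\item Fix $\delta$ and $H^\circ\in(0,1)$. Suppose that, when $H_t=H^\circ$, the first of the three scales defining $\overline r_\beta$ is the largest for every $\beta\in[\beta_1,\beta_2]$. If $K$ is sufficiently large, then for some $c>0$ and all large $N_*$,
\[
\inf_{\widetilde\alpha}\sup_{\beta\in[\beta_1,\beta_2]}\ \sup_{\PP\in\Pp(\delta,\beta)}\PP(|\widetilde\alpha-\alpha_t|>c\overline r_\beta)\ge\frac12 .
\]
\end{enumerate}
\end{theorem}

The condition of the second part holds, for instance, in an independent design with bounded $\lambda$.

\section{Conclusions}\label{sec:concl}

The local regularity of an FTS can be estimated without reconstructing any curve. Pooling pairs of measurements attains the minimax rates for the exponent and for the constant, from two randomly placed points per curve up to arbitrarily dense sampling. Two questions are not settled here. When $\beta$ is unknown and $\Delta_2$ dominates, we do not know whether the iterated logarithm is needed. Moreover, our lower bound for the term $\Delta_2$ uses non-Gaussian curves, so a faster rate may be possible for densely observed Gaussian curves.

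\appendix

\section{Technical lemmas}

The constants $C,c>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on $\delta,\beta,p,K,t,J$. In Appendices A and B they are uniform for $\beta$ in compact subsets of $(0,\infty)$, and we condition on the $M_n$. We take $N$ large and $\Delta$ small.

\subsection{Increments}

\begin{proof}[Proof of Lemma~\ref{lem:const}]
Apply \eqref{eq:reg} with $s=u$ and with $s=v$, and take logarithms. With $d=v-u$,
\[
\log L_u^2-\log L_v^2+2(H_u-H_v)\log d=O(d^{2\beta}).
\]
If $\beta\ge1/2$, the Lipschitz property of $L^2$ gives $H_u-H_v=o(d)$, so $H$ is constant. If $\beta>1/2$, it follows that $\log L_u^2-\log L_v^2=o(d)$, so $L$ is constant.
\end{proof}

\begin{lemma}\label{lem:mom}
At every $(u,v)\in J^2$, we have $\EE[Z^4]+N\Var\big(N^{-1}\sum_nZ_n^2\big)\le C\theta^{(p-4)/(p-2)}$.
\end{lemma}

\begin{proof}
Since $\nu_p(Z)\le2K$, H\"older's inequality gives $\EE|Z|^q\le C\theta^{(p-q)/(p-2)}$ for $2\le q\le p$. The case $q=4$ bounds $\EE[Z^4]$. Let $Z_k'$ be the increment of $\nabla^\delta X_k^{(k)}$. It has the law of $Z$ and is independent of $Z_0$. For $q=3p/(p-1)\in(3,4]$,
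\[
|\operatorname{Cov}(Z_0^2,Z_k^2)|=\big|\EE[Z_0^2(Z_k+Z_k')(Z_k-Z_k')]\big|\le2\nu_q^3(Z)\,\nu_p(Z_k-Z_k')\le Ck^{-3/2}\theta^{(p-4)/(p-2)},
\]
because $3(p-q)/q=p-4$. It remains to sum over $k$.
\end{proof}

\subsection{Study of \texorpdfstring{$\overline Q_z$}{the proxies}}

For the rest of this appendix we assume that $w\le\ell^{-2}$ or that $H$ is constant. Then $\Delta^{H_s}\asymp\Delta^{H_t}$ for $s\in[t,t+32Gw]$. Hence $\theta\le C\Delta^{2H_t}$ on the set
\[
\Dd=\{(u,v)\in[t,t+32Gw]^2:\ |u-v|\le32G\Delta\}.
\]
Let $s_1=s+Vd$, $s_2=s+(G+V')d$, $s_3=s+(2G+V')d$ and $s_4=s+(3G+V)d$, and let $\EE_V$ integrate over $V$ and $V'$. Writing differences as integrals of derivatives,
\begin{equation}\label{eq:A}
A_df(s)=d^\delta\,\EE_V[\nabla^\delta f(s_4)-\nabla^\delta f(s_1)],\qquad A'_df(s)=d^\delta\,\EE_V[\nabla^\delta f(s_3)-\nabla^\delta f(s_2)].
\end{equation}
Consequently,
\begin{equation}\label{eq:AA}
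A_dX(s)A_d'X(s)=\tfrac12d^{2\delta}\,\EE_V\big[Z^2(s_1,s_3)+Z^2(s_2,s_4)-Z^2(s_1,s_2)-Z^2(s_3,s_4)\big].
\end{equation}
A pair of lattice points occurs in at most $C$ of the products in \eqref{eq:Q}, and a single point in at most $CR$ of them. Thus
\begin{equation}\label{eq:mu}
|\mu_{jj'}|\le\frac C{WR},\qquad\sum_{j'}|\mu_{jj'}|\le\frac CW,\qquad\sum_{j,j'}|\mu_{jj'}|\le C,\qquad\mu_{jj'}=0\ \text{ if }|j-j'|<R.
\end{equation}
Differentiating $Q_z(f)$ with respect to $f(u_j)$ shows that $\sum_{j'}\mu_{jj'}f(u_{j'})$ is a combination of at most $CR$ contrasts \eqref{eq:A}, with coefficients $O(1/(WR))$. By Jensen's inequality, there is a probability measure $\varpi_j$ on $\Dd$, not depending on $f$, such that
\begin{equation}\label{eq:row}
\Big\{\sum_{j'}\mu_{jj'}f(u_{j'})\Big\}^2\le\frac{C\Delta^{2\delta}}{W^2}\int\{\nabla^\delta f(u)-\nabla^\delta f(v)\}^2\,d\varpi_j(u,v).
\end{equation}

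\begin{lemma}[Accuracy of the proxies]\label{lem:proxy}
Let $\psi_s=L_s^2\gamma_\Delta(H_s)$. Then
\begin{equation}\label{eq:proxy}
\overline Q_z(w)=\{1+O(\Delta^{2\beta})\}\,\frac1W\sum_{j=0}^{W-1}z^{2\alpha_{u_j}}\psi_{u_j}\asymp\Delta^{2\alpha_t}.
\end{equation}
If $w\le\ell^{-2}$, then $b_w:=W^{-1}\sum_{j<W}(H_{u_j}-H_t)=O(w)$, and
\begin{equation}\label{eq:proxy2}
\frac{\log\{\overline Q_2(w)/\overline Q_1(w)\}}{2\log2}=\alpha_t+b_w+O\Big(\Delta^{2\beta}+\frac w\ell\Big),\qquad
\log\frac{\overline Q_1(w)}{\psi_t}=-2\ell b_w+O(\Delta^{2\beta}+w).
\end{equation}
\end{lemma}

\begin{proof}
Each pair $(u,v)$ in \eqref{eq:AA} lies in $[s,s+4Gd]$ and has $v-u\ge d$. Apply \eqref{eq:reg} to the pair $(s,s+4Gd)$, once at $s$ and once at $u$. This gives $L_u^2(4Gd)^{2H_u}=L_s^2(4Gd)^{2H_s}\{1+O(d^{2\beta})\}$. Also $H_u-H_s=O(d^{2\beta})$, by the Lipschitz property if $\beta<1/2$ and by Lemma~\ref{lem:const} otherwise. So \eqref{eq:reg} at $u$ yields $\theta(u,v)=L_s^2|u-v|^{2H_s}\{1+O(d^{2\beta})\}$. As $V'-V$ is symmetric, \eqref{eq:AA} has expectation $\gamma(H_s)L_s^2d^{2\alpha_s}\{1+O(d^{2\beta})\}$. This proves \eqref{eq:proxy}.

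If $w\le\ell^{-2}$, then
\[
\psi_{u_j}/\psi_t=\exp\{-2\ell(H_{u_j}-H_t)+O(w)\}=1-2\ell(H_{u_j}-H_t)+O(w),
\]
because $w^2\ell^2\le w$. Averaging and taking logarithms gives the second part of \eqref{eq:proxy2}. Up to a factor $1+O(\Delta^{2\beta})$, the ratio $4^{-\alpha_t}\overline Q_2/\overline Q_1$ is an average of the numbers $4^{H_{u_j}-H_t}$, with weights $W^{-1}\{1+O(w\ell)\}$ that sum to one. This average is $1+b_w\log4+O(w^2\ell)$, and $w^2\ell\le w/\ell$.
\end{proof}

\subsection{Study of \texorpdfstring{$\widehat Q_z$}{the pooled statistics}}

Put
\[
\vv^2=\frac1{Nm^2w\Delta},\qquad\sss^2=\vv^2+\frac{\Delta^{4\alpha_t-\kappa_t}}N,\qquad\Lambda=\frac1N\sum_{n=1}^N(1+\|X_n\|^4),
\]
and assume that $\vv\le1$. In the independent design, $\vv w\ge1/(m\sqrt N)\geq\eta$, and so
\begin{equation}\label{eq:B}
B\eta\le\eta+\max\{\vv^2w,1/(Nm)\}\le2\vv w .
\end{equation}
Call a stratum \emph{active} if it contains a pair $(u_j,u_{j'})$ with $\mu_{jj'}\ne0$. By \eqref{eq:B}, active strata lie in $\Dd$. Let $P_j$ be the number of pooled points in $I_j$.

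\begin{lemma}\label{lem:design}
In the independent design there is an event $\Ee$, determined by the pooled points, with $\PP(\Ee^c)\le1/N$ and the following properties. On $\Ee$, every active stratum has $P(S)\ge cB(Nm\eta)^2$. If $m\Delta\ge1$, then on $\Ee$ every cell in $[t,t+32Gw]$ has $P_j\ge cNm\eta$.
\end{lemma}

\begin{proof}
Adding points preserves both properties, and a Poisson variable of mean $Nm/2$ is at most $Nm$ with probability at least $1/2$. At the cost of a factor $2$ in the failure probability, we may therefore take the $P_j$ to be independent Poisson variables with means at least $y=Nm\eta/(2K)$.

If $y\ge N^{1/6}$, which includes the case $m\Delta\ge1$, we use $\PP(P_j<y/2)\le e^{-y/8}$. Suppose now that $y<N^{1/6}$. Among the $B$ pairs $\{j,j+l\}$ of a stratum, at least $B/2$ are disjoint: fix the parity of $\lfloor j/l\rfloor$. Independently, each of these has both counts at least $\max(1,y/2)$ with probability at least $c\min(1,y^2)$. Since $By^2\ge c\sqrt N$, we have $B\min(1,y^2)\ge cN^{1/6}$. Chernoff's bound gives $P(S)\ge cBy^2$, except with probability $\exp(-cN^{1/6})$.

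There are at most $C\eta^{-2}$ cells and strata, and $\vv\le1$ gives $\eta^{-1}\le N^{3/2}m^2\le\exp(C\log^2N)$. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:var}
Let $U_a=(n(a),\varepsilon_a)$, $1\le a\le k$, where $(n(a))$ is a uniformly random rearrangement of a fixed list, and the $\varepsilon_a$ are i.i.d.\ and independent of it. For $a\neq b$, let $F_{ab}=F_{ba}$ be a square integrable function of $(U_a,U_b)$. Then, with a universal constant $C$,
\[
\Var\Big(\sum_{a\ne b}F_{ab}\Big)\le C\sum_{a\ne b}\EE[F_{ab}^2]+C\sum_a\EE[\Xi_a^2],\qquad\text{where }\ \Xi_a=\sum_{b\ne a}\EE[F_{ab}\mid U_a].
\]
\end{lemma}

\begin{proof}
The random transposition walk on $k$ items has spectral gap $2/k$ \citep{DS81}. Together with the inequality of \citet{ES81}, this gives, for any function $\Psi$ of $(U_a)$,
\[
\Var\Psi\le\frac1{2k}\sum_{a<b}\EE(\Psi-\Psi^{ab})^2+\frac12\sum_a\EE(\Psi-\Psi^a)^2 .
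\]
Here $\Psi^{ab}$ is obtained by exchanging $n(a)$ and $n(b)$, and $\Psi^a$ by redrawing $\varepsilon_a$. Both operations preserve the law of $(U_a)$. Let $\Psi=\sum_{a\neq b}F_{ab}$ and $\Psi_a=\sum_{b\ne a}F_{ab}$. The terms of $\Psi$ involving $a$ sum to $2\Psi_a$, and those involving $a$ or $b$ sum to $2(\Psi_a+\Psi_b-F_{ab})$. Hence $\Var\Psi\le C\sum_a\EE[\Psi_a^2]+C\sum_{a\neq b}\EE[F_{ab}^2]$. Given $U_a$, the other variables have the same structure, and each term of $\Psi_a$ involves only one of them. The same inequality thus gives $\Var(\Psi_a\mid U_a)\le C\sum_b\EE[F_{ab}^2\mid U_a]$. Since $\EE[\Psi_a\mid U_a]=\Xi_a$, the result follows.
\end{proof}

\begin{lemma}\label{lem:main}
Let $\Ee$ be the event of Lemma~\ref{lem:design}, or the sure event in the common design. There is a non-random probability measure $\varpi$ on $\Dd$ such that
\[
\EE\Big[\big(|\widehat Q_z(w)-\overline Q_z(w)|-C\Delta^{2\alpha_t+2\beta}\big)_+^2\,\one_\Ee\ \Big|\ X_1,\ldots,X_N\Big]\le C\Vv,
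\]
where
\[
\Vv=\sss^2\Lambda+\Delta^{4\delta}\int\bigg\{\frac1{N^2}\sum_nZ_n^4+\Big(\frac1N\sum_nZ_n^2-\theta\Big)^2\bigg\}\,d\varpi .
\]
Moreover, $\EE[\Vv]\le C\sss^2$.
\end{lemma}

\begin{proof}
The last claim follows from Lemma~\ref{lem:mom}, since $2H_t(p-4)/(p-2)=4H_t-\kappa_t$.

Below, $\varpi$ is a probability measure on $\Dd$ that may change from line to line. It may depend on the pooled points, but not on the curves. All integrands are nonnegative, so at the end we can mix these measures and average over the design. We start with the independent design, on $\Ee$. Let $\EE'$ denote expectation given the curves and the pooled points. Under $\EE'$, the variables $(n(a),\varepsilon_a)$ are as in Lemma~\ref{lem:var}. By \eqref{eq:mu} and Lemma~\ref{lem:design},
\begin{equation}\label{eq:omega}
\sum_{a\neq b}|\omega_{ab}|\le C,\qquad\max_{a\neq b}|\omega_{ab}|\le C\vv^2/N .
\end{equation}

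\emph{Step 1: the conditional mean.} We have
\[
\EE'[\widehat Q_z]=\sum_{a\ne b}\omega_{ab}\Big[\frac1N\sum_n\{X_n(x_a)-X_n(x_b)\}^2+\sigma^2(x_a)+\sigma^2(x_b)\Big].
\]
The weights $\omega$ and $\mu$ give the same mass to each stratum. For a symmetric function $f$, the difference between $\sum\omega_{ab}f(x_a,x_b)$ and $\sum\mu_{jj'}f(u_j,u_{j'})$ is therefore at most $C$ times the largest oscillation of $f$ on an active stratum. The rows of $\mu$ sum to zero, so by \eqref{eq:B} the terms in $\sigma^2$ contribute $O(\vv)$.

If $\delta\ge1$, the same argument shows that the other terms equal $N^{-1}\sum_nQ_z(X_n)+O(\vv\Lambda^{1/2})$, and we apply \eqref{eq:AA}. If $\delta=0$, we compare them with $\sum\omega_{ab}\theta(x_a,x_b)$. On an active stratum, $u$ varies by at most $B\eta$, and $v-u\asymp\Delta$ varies by at most $2\Delta/\sqrt N$. Since $\theta(u,v)=L_u^2(v-u)^{2H_u}+O(\Delta^{2H_t+2\beta})$, the oscillation of $\theta$ is
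\begin{equation}\label{eq:osc}
O\big(\Delta^{2H_t+2\beta}+B\eta+\Delta^{2H_t}/\sqrt N\big)=O(\Delta^{2H_t+2\beta}+\sss).
\end{equation}
In both cases Jensen's inequality gives
\begin{equation}\label{eq:mean}
\big(|\EE'[\widehat Q_z]-\overline Q_z|-C\Delta^{2\alpha_t+2\beta}\big)_+^2\le C\sss^2\Lambda+C\Delta^{4\delta}\int\Big(\frac1N\sum_nZ_n^2-\theta\Big)^2d\varpi .
\end{equation}

\emph{Step 2: the conditional variance.} We apply Lemma~\ref{lem:var} to
\[
F_{ab}=\omega_{ab}\Big[\frac{Nm-1}{m-1}\one\{n(a)=n(b)\}(Y_a-Y_b)^2-\sigma^2(x_a)-\sigma^2(x_b)\Big].
\]
By \eqref{eq:omega}, $\sum\EE'[F_{ab}^2]\le CN\Lambda\sum\omega_{ab}^2\le C\vv^2\Lambda$. Moreover,
\[
\Xi_a=\sum_b\omega_{ab}\{f_a(x_b)-\sigma^2(x_a)\},\qquad f_a(u)=\{Y_a-X_{n(a)}(u)\}^2 .
\]

Suppose first that $m\Delta<1$. Let $d_a$ be the number of $b\ne a$ with $(x_a,x_b)\in\Dd$. Then $\EE'[\Xi_a^2]\le C\Lambda(d_a\vv^2/N)^2$. Counting pairs and triples, and using $g\le K$,
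\[
\EE\sum_ad_a^2\le C(Nm)^2w\Delta(1+Nm\Delta)\le CN^2/\vv^2 .
\]
After averaging over the design, the $\Xi_a$ thus contribute at most $C\vv^2\Lambda$.

Suppose next that $m\Delta\ge1$. Then $B=1$, and $\omega_{ab}=\mu_{jj'}/(P_jP_{j'})$ for $x_a\in I_j$ and $x_b\in I_{j'}$. In particular, $\sum_b\omega_{ab}=0$ and $\sum_b|\omega_{ab}|\le C/(WP_j)$. If $\delta=0$, we write $\Xi_a=\sum_b\omega_{ab}\{f_a(x_b)-f_a(x_a)\}$. If $\delta\ge1$, we write
\[
\Xi_a=\frac1{P_j}\sum_{j'}\mu_{jj'}f_a(u_{j'})+O\Big(\frac{\eta\sup_J|\nabla f_a|}{WP_j}\Big)
\]
and use \eqref{eq:row}. For any $\delta$, Leibniz's formula shows that, on $\Dd$,
\[
|\nabla^\delta f_a(u)-\nabla^\delta f_a(v)|\le C(|Y_a|+\|X_{n(a)}\|)\,|Z_{n(a)}(u,v)|+C\Delta\|X_{n(a)}\|^2 .
\]
By Lemma~\ref{lem:design}, the factors $(WP_j)^{-2}$ sum over $a$ to at most $C/(Nmw)$. Hence
\begin{equation}\label{eq:lin}
\sum_a\EE'[\Xi_a^2]\le\frac C{Nmw}\bigg\{\frac{\Delta^{2\delta}}N\sum_n(1+\|X_n\|^2)\int Z_n^2\,d\varpi+(\Delta^{2\delta+2}+\eta^2)\Lambda\bigg\}.
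\end{equation}
Since $\Delta\le w$, we have $xy/(Nmw)\le\vv^2x^2+y^2/N$. We use this with $(x,y)=(1+\|X_n\|^2,\Delta^{2\delta}Z_n^2)$ and with $(x,y)=(1,\Delta^{2\delta+2})$. Also $\eta\le\vv$ and $Nmw\ge1$. So \eqref{eq:lin} is at most $C\Vv$.

\emph{Step 3: the common design.} Here $Q_z(Y_n)=-2\sum_{j\neq j'}\mu_{jj'}Y_n(u_j)Y_n(u_{j'})$. Thus $\EE'[\widehat Q_z]=N^{-1}\sum_nQ_z(X_n)$, and \eqref{eq:mean} follows from \eqref{eq:AA}. The conditional variance is at most
\[
\frac CN\sum_{j,j'}\mu_{jj'}^2+\frac C{N^2}\sum_n\sum_j\Big\{\sum_{j'}\mu_{jj'}X_n(u_{j'})\Big\}^2 .
\]
The first term is $O(\vv^2)$ by \eqref{eq:mu}. By \eqref{eq:row}, the second is bounded by the right-hand side of \eqref{eq:lin}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:conc} and~\ref{thm:upper}}

If $N^2\Delta^{\kappa_t}\ge1$, then
\begin{equation}\label{eq:s}
\frac{\sss^2}{\Delta^{4\alpha_t}}\le\frac CN\bigg(\frac1{\lambda^2w\Delta^{4\alpha_t+1}}+\frac1{\Delta^{\kappa_t}}\bigg).
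\end{equation}
This is clear if $m\ge\lambda/K$. Otherwise $m\ge N^{\log N}$, and $\Delta\ge N^{-K}$ gives $m^2w\Delta^{4\alpha_t+1}\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
We may assume that the right-hand side of \eqref{eq:conc} is below one. Then \eqref{eq:s} holds and $\sss^2\le C\Delta^{4\alpha_t}$. Replacing $w$ by $h$ multiplies $\sss^2$ by at most $\ell$, so $\vv\le1$ for both windows. Fix a small $c_0>0$, and consider the inequalities
\begin{equation}\label{eq:good}
\bigg|\frac{\widehat Q_z(w)}{\overline Q_z(w)}-1\bigg|\le c_0\varphi\quad(z=1,2),\qquad\bigg|\frac{\widehat Q_1(h)}{\overline Q_1(h)}-1\bigg|\le c_0\varphi\ell .
\end{equation}
By Lemma~\ref{lem:main}, \eqref{eq:proxy}, \eqref{eq:s} and Markov's inequality, the probability that one of them fails is at most the right-hand side of \eqref{eq:conc}.

Assume \eqref{eq:good}. In case (a), we insert \eqref{eq:proxy2} for both windows into \eqref{eq:est}:
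\[
\widehat H_t-H_t=b_w+(b_h-b_w)+O(\Delta^{2\beta}+w/\ell+c_0\varphi)=O(\Delta^{2\beta}+h+c_0\varphi).
\]
In case (b), \eqref{eq:proxy} gives $\widehat H_t-H_t=O(\Delta^{2\beta}+c_0\varphi)$. In both cases the error is at most $\varphi$ if $c_0$ is small and the constant of the theorem is large. Finally,
\begin{equation}\label{eq:L}
\log(\widehat L_t^2/L_t^2)=\log\{\widehat Q_1(h)/\psi_t\}+O(\ell|\widehat H_t-H_t|).
\end{equation}
This is $O(\varphi\ell)$, by \eqref{eq:proxy2} in case (a) and by \eqref{eq:proxy} when $H$ and $L$ are constant. As $\varphi\ell\le1$, the bound for $\widehat L^2_t$ follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{The pilot estimators.} For $k\le\delta$, take $\Delta=h=w=N_*^{-1/(8k+12)}$ and $\varphi=1/\log N_*$. For any exponent in $(0,1]$, the bound \eqref{eq:conc} at order $k$ is $O(N^{-1/2}\log^2N_*)$. Case (a) of Theorem~\ref{thm:conc} thus gives $|\check H_\delta-H_t|\le\varphi$ with probability tending to one.

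Let $k<\delta$. We have $\nu_2(\nabla^{k+1}X(u)-\nabla^{k+1}X(s))\le C|u-s|^{1/K}$. Integrating in $u$ shows that \eqref{eq:reg} holds at order $k$, with a larger constant, for $H\equiv1$, $L_s^2=\EE[\{\nabla^{k+1}X(s)\}^2]$ and $2\beta=1/K$. The proof of \eqref{eq:conc} in case (b) does not use $H<1$. It uses the Lipschitz property of $L^2$ only in \eqref{eq:osc}. For $k=0<\delta$ that bound still holds, because $\EE[\{X(u)-X(v)\}^2]$ is then Lipschitz. Hence $|\check H_k-1|\le\varphi$ with probability tending to one. We conclude that, uniformly over the class,
\begin{equation}\label{eq:pilot}
\PP\big(\widehat\delta=\delta,\ |\check H_\delta-H_t|\le1/\log N_*\big)\to1 .
\end{equation}

\emph{The final estimators.} We have $\log(1/\Delta_*)\asymp\log N_*$. Changing $H_t$ by $1/\log N_*$ multiplies $\log(1/\Delta_*)$ by $1+O(1/\log N_*)$, and so changes $\Delta_*$ by a bounded factor. The same holds for $\Delta'$, $r$ and $\rho$. On the event in \eqref{eq:pilot}, the selected scale therefore belongs to a non-random set of at most $C$ values, all of order $\Delta_*$. For each of them, take the windows \eqref{eq:tune} and $\varphi=xr$, with $x$ large and fixed. Theorem~\ref{thm:conc} applies for large $N_*$, by Lemma~\ref{lem:const} when $\beta\ge1/2$. By the definition of $\Delta_1$ and $\Delta_2$, the bound \eqref{eq:conc} is at most $C/x^2$. A union bound proves the theorem, except for $\widehat L_t^2$ when $\beta=1/2$.

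In that case the scale and the window are of order $\Delta'\geq\Delta_*$, and \eqref{eq:s} is $O(\Delta'^2)$. Since $H$ is constant, Lemmas~\ref{lem:proxy} and~\ref{lem:main} show that the first term on the right of \eqref{eq:L} is $O_\PP(\Delta')$. The second is $O_\PP(r\log N_*)$. Both are $O_\PP(\rho)$, uniformly over the class.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Write $H=H^\circ$ and $\alpha=\delta+H$. In this appendix constants may depend on $H$, but not on $K$ or on the number $\epsilon$ below. We take independent curves, $\sigma\equiv1$ and Gaussian errors. In the independent design we take $g\equiv1$ and $M_n\in\{\lfloor\lambda\rfloor,\lceil\lambda\rceil\}$. Let $\KL$ denote the Kullback--Leibler divergence between laws of the data.

\subsection{A perturbation near the diagonal}

Let $\Ff f(\xi)=\int e^{-iy\xi}f(y)dy$ and $\jp\xi=(1+\xi^2)^{1/2}$. For non-integer $\nu>0$, put
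\[
\mathfrak e(\nu)=\frac1{\Gamma(2\nu+1)\sin(\pi\nu)},\qquad\Pi_\nu(y)=-\tfrac12\mathfrak e(\nu)|y|^{2\nu}.
\]
As a distribution, $\Ff\Pi_\nu(\xi)=|\xi|^{-2\nu-1}$ away from the origin. Also $(-1)^\delta\nabla^{2\delta}\Pi_{\delta+\nu}=\Pi_\nu$. Fix a smooth even function $\chi$ with values in $[0,1]$, equal to one on $[-1/2,1/2]$ and supported in $(-1,1)$. For $0\le\zeta\le H/8$, let
\[
\phi_\zeta=\chi\cdot(\Pi_{\alpha-\zeta}-\Pi_\alpha).
\]
The function $\Ff\phi_\zeta(\xi)$ is real, smooth in $(\zeta,\xi)$, and zero at $\zeta=0$. For $|\xi|\ge1$, it equals $|\xi|^{-2\alpha-1}(|\xi|^{2\zeta}-1)$ minus the transform of $(1-\chi)(\Pi_{\alpha-\zeta}-\Pi_\alpha)$. By integration by parts, this last transform and all its derivatives in $(\zeta,\xi)$ decay faster than any power of $|\xi|$. Therefore
\begin{gather}
|\partial_\zeta^i\partial_\xi^j\Ff\phi_\zeta(\xi)|\le C_{ij}\jp\xi^{-2\alpha-1-j+H/3},\label{eq:symb}\\
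-C\zeta\le\jp\xi^{2\alpha+1}\Ff\phi_\zeta(\xi)\le C\zeta\jp\xi^{H/3}.\label{eq:sign}
\end{gather}
Let $\epsilon>0$ be a small constant, let $\Delta$ be small, and put $\varphi=\epsilon\Delta^{2\beta}$. We use two profiles $\zeta(\cdot)$. The \emph{global} profile is $\zeta\equiv\varphi$, with $w=1$. The \emph{local} profile, used only for $\beta<1/2$, is $\zeta(u)=\varphi\chi((u-t)/w)$, with $w=\Delta^{2\beta}\ell\ge\Delta$. Define
\[
\Phi(u,v)=\tfrac12\Delta^{2\alpha}\big\{\phi_{\zeta(u)}+\phi_{\zeta(v)}\big\}\Big(\frac{u-v}\Delta\Big).
\]
With $E_u(\xi)=e^{iu\xi}-\sum_{k\le\delta}(iu\xi)^k/k!$, our reference covariance is
\begin{equation}\label{eq:C0}
\Sigma_0(u,v)=\sum_{k=0}^\delta(uv)^k+\frac1{2\pi}\int E_u(\xi)\overline{E_v(\xi)}\,|\xi|^{-2\alpha-1}d\xi .
\end{equation}
It is the covariance of a $\delta$ times integrated fractional Brownian motion plus an independent random polynomial, and it gives $\theta(u,v)=\mathfrak e(H)|u-v|^{2H}$.

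\begin{lemma}\label{lem:cov}
For both profiles, $\Sigma_1=\Sigma_0+\Phi$ is a covariance on $I$. For large $K$, the centered Gaussian process with this covariance satisfies $\nu_p(\|X\|)\le K$ and (H4), with
\[
H_s=H-\zeta(s),\qquad L_s^2=\mathfrak e(H_s)\Delta^{2\zeta(s)}.
\]
\end{lemma}

\begin{proof}
\emph{Positivity.} We use the sharp G\aa rding inequality (\citealp[Theorem 18.1.14]{H85}; see also \citealp[Section 2.5]{L10}). It states that if $a(x,\xi)\ge0$ is smooth and $|\partial_x^i\partial_\xi^ja|\le C_{ij}\jp\xi^{s-j}$ for all $i,j$, then every Schwartz function $f$ satisfies
\[
\operatorname{Re}\iint e^{ix\xi}a(x,\xi)\Ff f(\xi)\overline{f(x)}\,d\xi\,dx\ge-C\int|\Ff f|^2\jp\xi^{s-1}d\xi ,
\]
where $C$ depends only on $s\in\RR$ and on finitely many $C_{ij}$. Take
\[
a(x,\xi)=\varphi^{-1}\Ff\phi_{\zeta(\Delta x)}(\xi)+C\jp\xi^{-2\alpha-1}.
\]
The function $x\mapsto\zeta(\Delta x)$ and each of its derivatives are $O(\varphi)$. By \eqref{eq:symb} and \eqref{eq:sign}, the hypotheses hold with $s=-2\alpha$, uniformly in $\Delta$ and $\varphi$. For real $f$ we obtain
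\[
\iint\phi_{\zeta(\Delta x)}(x-y)f(x)f(y)\,dx\,dy\ge-C\varphi\int|\Ff f|^2\jp\xi^{-2\alpha-1}d\xi .
\]
Now let $f$ be real, smooth and supported in $(0,1)$. Apply the last inequality to $\Delta f(\Delta\,\cdot)$, and use $\jp{\Delta\xi}\ge\Delta\jp\xi$:
\[
\iint\Phi(u,v)f(u)f(v)\,du\,dv\ge-C\varphi\int|\Ff f|^2\jp\xi^{-2\alpha-1}d\xi .
\]
We have $\Ff f(-\xi)=\int E_u(\xi)f(u)du+\sum_{k\le\delta}\{(i\xi)^k/k!\}\int u^kf(u)du$, and $\jp\xi^{2\delta-2\alpha-1}$ is integrable. So the last integral is at most $C\iint\Sigma_0(u,v)f(u)f(v)\,du\,dv$. For small $\epsilon$, the kernel $\Sigma_1-\Sigma_0/2$ is thus nonnegative definite.

\emph{Regularity.} The kernel $\Phi$ has continuous derivatives up to order $\delta$ in each variable, and they vanish on the diagonal. Hence $\EE[\{\nabla^kX(u)\}^2]$ is the same as under $\Sigma_0$, and is at least one. With $d=|u-v|$, we also get $\theta(u,v)=\mathfrak e(H)d^{2H}-2\partial_u^\delta\partial_v^\delta\Phi(u,v)$. Put $y=d/\Delta$, and let $s$ lie between $u$ and $v$.

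Suppose $y\le1/2$. Combining $\mathfrak e(H)d^{2H}$ with the terms in which no derivative falls on the profile gives
\[
\tfrac12\Delta^{2H}\sum_{x\in\{u,v\}}\mathfrak e(H_x)y^{2H_x}.
\]
A term in which $i\ge1$ derivatives fall on $\zeta(x)$ is $O\big(\varphi\Delta^{2H}(\Delta/w)^iy^{2H_x+i}|\log y|^i\big)$. Since $H_x-H_s=O(\varphi y)$ and $\Delta^{2H}\mathfrak e(H_s)y^{2H_s}=L_s^2d^{2H_s}$, we find
\[
\theta(u,v)=L_s^2d^{2H_s}\{1+O(\varphi y|\log y|)\}.
\]
For the global profile the remainder vanishes. For the local profile it is $O(\varphi y^{2\beta})$, because $2\beta<1$.

Suppose $y\ge1/2$. Then $\partial_u^\delta\partial_v^\delta\Phi=O(\varphi\Delta^{2H})$. As $\varphi\ell$ is bounded,
\[
\frac{\theta(u,v)}{L_s^2d^{2H_s}}=\{1+O(\varphi)\}\,y^{2\zeta(s)}=1+O(\varphi\log(4y))=1+O(\varphi y^{2\beta}).
\]
Since $\varphi y^{2\beta}=\epsilon d^{2\beta}$, this proves \eqref{eq:reg}. The derivatives of $H_s$ and $L_s^2$ are $O(\ell|\zeta'|)=O(\epsilon)$, by the choice of $w$. Finally, $\theta\le Cd^{H}$ and the process is Gaussian, so Kolmogorov's criterion gives a version with $\delta$ continuous derivatives and $\nu_p(\|X\|)\le C$.
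\end{proof}

\subsection{Two pairs of hypotheses}

\begin{lemma}\label{lem:gauss}
Let $\PP_0$ and $\PP_1$ correspond to centered Gaussian curves with covariances $\Sigma_0$ and $\Sigma_1$. Then $\KL(\PP_1,\PP_0)\le CN\lambda^2\varphi^2w\Delta^{4\alpha+1}$. In the common design, the divergence is zero if $\Delta\le1/\lambda$.
\end{lemma}

\begin{proof}
Given the design, the measurements on one curve are Gaussian, with covariance matrices $\Omega_0$ and $\Omega_1$ that dominate the identity. The divergence is at most its symmetrized version,
\[
\tfrac12\operatorname{tr}\{\Omega_0^{-1}(\Omega_1-\Omega_0)\Omega_1^{-1}(\Omega_1-\Omega_0)\}\le\tfrac12\sum_{i,j}\Phi^2(T_{n,i},T_{n,j}).
\]
We have $|\Phi|\le C\varphi\Delta^{2\alpha}$, and $\Phi(u,v)=0$ unless $0<|u-v|<\Delta$ and $|u-t|\le2w$. In both designs the expected number of such pairs is at most $C\lambda^2w\Delta$. In the common design there are none if $\Delta\le1/\lambda$.
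\end{proof}

\begin{lemma}\label{lem:rare}
Take the global profile, and let $\kappa=2pH/(p-2)$. For large $K$ there are $\PP_0,\PP_1\in\Pp(\delta,\beta)$, with the same functions $\theta$ as $\Sigma_0$ and $\Sigma_1$, such that $\KL(\PP_1,\PP_0)\le CN\varphi^2\Delta^\kappa$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the centered Gaussian process obtained from \eqref{eq:C0} by subtracting $f_*(\xi)=(\Delta^{-2}+\xi^2)^{-\alpha-1/2}$ from $|\xi|^{-2\alpha-1}$. We restore the missing part of the spectrum by a rare oscillation. Put $q=\Delta^\kappa$. Under $\PP_j$, $j\in\{0,1\}$, let $\Upsilon$ take values in $\RR\cup\{\dagger\}$, with density
\[
q\jp y^{-1-H}\big\{1+j\jp y^{2\alpha+1}\Ff\phi_\varphi(y)\big\}
\]
on $\RR$. By \eqref{eq:sign}, this is nonnegative and has mass at most $Cq\le1/2$. Let $\vartheta$ be uniform on $[0,2\pi]$, with $X^\circ,\Upsilon,\vartheta$ independent, and set
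\[
X(u)=X^\circ(u)+\one\{\Upsilon\ne\dagger\}\,\mathfrak a(\Upsilon)\cos(\Upsilon u/\Delta+\vartheta),\qquad \mathfrak a^2(y)=\frac{\Delta^{2\alpha}\jp y^{H-2\alpha}}{\pi q}.
\]
The second summand is centered, with covariance
\[
\frac{\Delta^{2\alpha}}{2\pi}\int\big\{\jp y^{-2\alpha-1}+j\Ff\phi_\varphi(y)\big\}\cos\frac{y(u-v)}\Delta\,dy=\frac1{2\pi}\int f_*(\xi)\cos\{\xi(u-v)\}\,d\xi+j\Phi(u,v).
\]
So $X$ has the required function $\theta$, and the polynomial part of $X^\circ$ gives the lower bounds in (H4). The norm of the oscillation is at most $\mathfrak a(\Upsilon)(\jp\Upsilon/\Delta)^\delta\le\Delta^Hq^{-1/2}$. Its $p$th moment is thus at most $Cq^{1-p/2}\Delta^{pH}=C$. Kolmogorov's criterion bounds $\nu_p(\|X^\circ\|)$, so (H5) holds.

The two models differ only in the law of $\Upsilon$. By \eqref{eq:sign}, the $\chi^2$ divergence between these two laws is at most
\[
Cq\varphi^2\int\jp y^{-1-H/3}dy+Cq^2\varphi^2\le Cq\varphi^2 .
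\]
This also bounds the Kullback--Leibler divergence for one curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\Delta=\Delta_*$, computed at $H_t=H$, so that $\ell\asymp\log N_*$. If $\Delta_*=\Delta_2$, use Lemma~\ref{lem:rare}. Otherwise use Lemma~\ref{lem:gauss}, with the local profile if $\beta<1/2$ and the global one if $\beta\ge1/2$. In all cases both hypotheses belong to $\Pp^\circ$ for large $N_*$, and $\KL(\PP_1,\PP_0)\le C\epsilon^2\le1/2$. By Pinsker's inequality, any test between them has an error probability of at least $1/4$. The two values of $\alpha_t$ differ by $\varphi=\epsilon r$. Those of $L_t^2$ differ by
\[
|\mathfrak e(H)-\mathfrak e(H-\varphi)\Delta^{2\varphi}|\ge c\varphi\ell\ge c\,\epsilon\,r\log N_* .
\]
As noted in the proof of Theorem~\ref{thm:upper}, the rates $r$ and $\rho$ have the same order under both hypotheses. The usual reduction to testing \citep[Chapter 2]{T09} proves the theorem, except for the second term of $\rho$.

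For that term, let $\beta=1/2$, $w=\Delta=(N\lambda^2)^{-1/(4\alpha+4)}$, $\varphi=\epsilon\Delta$ and $\zeta(u)=\varphi\chi((u-t)/w)$. Replace $\phi_\zeta$ by $\zeta\chi\Pi_\alpha$, which still satisfies \eqref{eq:symb} and \eqref{eq:sign}. The positivity argument and Lemma~\ref{lem:gauss} are unchanged. The computation of $\theta$ in Lemma~\ref{lem:cov} now produces no logarithm, and gives
\[
\theta(u,v)=\mathfrak e(H)\{1+\zeta(s)\}\,d^{2H}\{1+O(\varphi y)\},\qquad\varphi y=\epsilon d .
\]
So (H4) holds with $H_s\equiv H$ and the Lipschitz function $L_s^2=\mathfrak e(H)\{1+\zeta(s)\}$. The divergence is at most $C\epsilon^2$, and the two values of $L_t^2$ differ by $\mathfrak e(H)\epsilon\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:adapt}}

\begin{proof}[Proof of the upper bound]
We combine medians over blocks \citep{NY83} with the method of \citet{L91}. Let $k=\lceil\log\log N_*\rceil$ and $N'=\lfloor N/(2k)\rfloor$. For $1\le i\le k$, block $i$ consists of the curves with $(2i-2)N'<n\le(2i-1)N'$. Let $\mathcal B$ be the set of points of $[\beta_1,\beta_2]$ that are equal to $1/2$ or of the form $\beta_1+j/\log N_*$, with $j$ an integer. For $b\in\mathcal B$, estimate the scale $\overline r_b^{\,1/(2b)}$ from the pilot estimators, and round it as before. Compute \eqref{eq:est} on each block, with the windows \eqref{eq:tune} for $b$. Let $\widetilde H_b$ be the median of the $k$ results. We claim that, for a constant $C_1$,
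\begin{equation}\label{eq:sim}
\PP\big(|\widetilde H_b-H_t|\le C_1\overline r_b\ \text{ for all }b\in\mathcal B\text{ with }b\le\beta\big)\to1
\end{equation}
uniformly. Note that $\Pp(\delta,\beta)\subset\Pp(\delta,b)$ for $b\le\beta$. By \eqref{eq:pilot}, it suffices to treat $O(\log N_*)$ non-random pairs $(b,\Delta)$ with $\Delta^{2b}\asymp\overline r_b$. We again condition on the $M_n$.

For each block $i$, replace the innovations $\xi_j$, $j\le(2i-3)N'$, by a fresh independent copy, and call the resulting curves $X'_n$. The new blocks are independent, and each has the law of the original one. By (H5) and Markov's inequality, the event
\[
\mathcal C=\Big\{\frac1{N'}\sum_{n\in\text{block }i}\|X_n-X_n'\|^4\le N'^{-4}\ \text{ for all }i\Big\}
\]
has probability at least $1-CkN'^{-2}$. It does not depend on $(b,\Delta)$.

Fix $(b,\Delta)$. Let $\Vv$ be the functional of Lemma~\ref{lem:main} for one block and one of the three statistics in \eqref{eq:good}. A prime on $\Vv$, $\Lambda$ or $Z_n$ refers to the new curves. On $\mathcal C$ we have $\Lambda\le C\Lambda'$ and, uniformly on $\Dd$,
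\[
\frac1{N'}\sum_nZ_n^4\le\frac8{N'}\sum_nZ_n'^4+\frac C{N'^4},\qquad\Big|\frac1{N'}\sum_n(Z_n^2-Z_n'^2)\Big|\le\frac{C\Lambda'^{1/4}}{N'} .
\]
Moreover, $1/N'\le C\Delta^{\kappa_t}\le C\Delta^{4H_t-\kappa_t}$, so $\Delta^{4\delta}/N'^2\le C\sss^2$. Hence $\Vv\le C\Vv'$ on $\mathcal C$.

Let $\epsilon_0=(2e^2)^{-4}$. Call a block \emph{good} if $\Vv\le C_2\sss^2$ for all three statistics. Since $\EE[\Vv']\le C\sss^2$, for large $C_2$ there are independent events, one per block and each of probability at most $\epsilon_0$, such that on $\mathcal C$ a block is good unless its event occurs. The probability that $\mathcal C$ holds and at least $k/4$ blocks are not good is thus at most $2^k\epsilon_0^{k/4}=e^{-2k}$.

Given the curves, the block estimators are independent. Take $\varphi=C_1\overline r_b$ with $C_1$ large. By Lemma~\ref{lem:main} and \eqref{eq:s}, a good block violates \eqref{eq:good} with conditional probability at most $\epsilon_0$. So the probability that at least $k/4$ good blocks violate it is also at most $e^{-2k}$. Outside these two events, and on $\mathcal C$, more than half of the block estimates are within $\varphi$ of $H_t$, and so is their median. Since $e^{-2k}\le(\log N_*)^{-2}$, a union bound proves \eqref{eq:sim}.

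Let $\widehat r_b$ be the plug-in estimate of $\overline r_b$. On the event in \eqref{eq:pilot} and for large $N_*$, it is nonincreasing in $b$, and $\overline r_b/C_3\le\widehat r_b\le C_3\overline r_b$. Define
\[
\widehat b=\max\big\{b\in\mathcal B:\ |\widetilde H_b-\widetilde H_{b'}|\le2C_1C_3\widehat r_{b'}\ \text{ for all }b'\in\mathcal B,\ b'\le b\big\},\qquad\overline\alpha_t=\widehat\delta+\widetilde H_{\widehat b},
\]
with the constants evaluated at $\widehat\delta$. Let $b_0$ be the largest point of $\mathcal B$ not exceeding $\beta$. It belongs to the same case of the definition of $\Delta_1$ as $\beta$, and $\beta-b_0\le1/\log N_*$, so $\overline r_{b_0}\le C\overline r_\beta$. On the events in \eqref{eq:pilot} and \eqref{eq:sim} we have $\widehat b\ge b_0$. Therefore
\[
|\overline\alpha_t-\alpha_t|\le2C_1C_3\widehat r_{b_0}+C_1\overline r_{b_0}\le C\overline r_\beta .\qedhere
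\]
\end{proof}

\begin{proof}[Proof of the lower bound]
Take a nondegenerate closed subinterval of $[\beta_1,\beta_2]$ that does not contain $1/2$. The constants of Lemmas~\ref{lem:cov} and~\ref{lem:gauss} are uniform on it. On this subinterval the rate $\overline r_\beta$, computed at $H_t=H^\circ$, is continuous and decreases by a factor of at least $N_*^c$. We can thus choose $k\ge c\log N_*$ values $b_1,\ldots,b_k$ in it with $\overline r_{b_{i+1}}\le\overline r_{b_i}/4$.

Let $\PP_i\in\Pp(\delta,b_i)$ be the Gaussian alternative with $\Delta^{2b_i}=\overline r_{b_i}$, using the local profile if $b_i<1/2$ and the global one otherwise. The null $\PP_0$ is the same for all $i$. Lemma~\ref{lem:gauss} and our assumption on the scales give $\KL(\PP_i,\PP_0)\le C\epsilon^2\log\log N_*$. Under $\PP_i$ we have $\alpha_t=\delta+H^\circ-\epsilon\overline r_{b_i}$, and the intervals of radius $\epsilon\overline r_{b_i}/2$ around these values are disjoint. By Fano's inequality \citep[Chapter 2]{T09}, for any estimator $\widetilde\alpha$,
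\[
\frac1k\sum_{i=1}^k\PP_i\big(|\widetilde\alpha-\alpha_t|\le\epsilon\overline r_{b_i}/2\big)\le\frac{C\epsilon^2\log\log N_*+\log2}{\log k}\le\frac12
\]
if $\epsilon$ is small and $N_*$ is large. Replacing $H^\circ$ by the exponent under $\PP_i$ changes $\overline r_{b_i}$ by a bounded factor, and the result follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Cai and Yuan(2011)]{CY11} Cai, T.~T. and Yuan, M. (2011). Optimal estimation of the mean function based on discretely sampled functional data: phase transition. \emph{Ann. Statist.}, 39:2330--2355.

\bibitem[Carpentier and Kim(2015)]{CK15} Carpentier, A. and Kim, A.~K.~H. (2015). Adaptive and minimax optimal estimation of the tail coefficient. \emph{Statist. Sinica}, 25:1133--1144.

\bibitem[Diaconis and Shahshahani(1981)]{DS81} Diaconis, P. and Shahshahani, M. (1981). Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete}, 57:159--179.

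\bibitem[Efron and Stein(1981)]{ES81} Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Ann. Statist.}, 9:586--596.

\bibitem[Gloter and Hoffmann(2007)]{GH07} Gloter, A. and Hoffmann, M. (2007). Estimation of the Hurst parameter from discrete noisy data. \emph{Ann. Statist.}, 35:1947--1974.

\bibitem[Golovkine et~al.(2021)]{GKP21} Golovkine, S., Klutchnikoff, N., and Patilea, V. (2021). Adaptive estimation of irregular mean and covariance functions. arXiv:2108.06507.

\bibitem[Golovkine et~al.(2022)]{GKP22} Golovkine, S., Klutchnikoff, N., and Patilea, V. (2022). Learning the smoothness of noisy curves with application to online curve estimation. \emph{Electron. J. Stat.}, 16:1485--1560.

\bibitem[Hall and Welsh(1984)]{HW84} Hall, P. and Welsh, A.~H. (1984). Best attainable rates of convergence for estimates of parameters of regular variation. \emph{Ann. Statist.}, 12:1079--1084.

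\bibitem[H\"ormander(1985)]{H85} H\"ormander, L. (1985). \emph{The Analysis of Linear Partial Differential Operators III}. Springer.

\bibitem[H\"ormann and Kokoszka(2010)]{HK10} H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. \emph{Ann. Statist.}, 38:1845--1884.

\bibitem[Horvitz and Thompson(1952)]{HT52} Horvitz, D.~G. and Thompson, D.~J. (1952). A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.}, 47:663--685.

\bibitem[Istas and Lang(1997)]{IL97} Istas, J. and Lang, G. (1997). Quadratic variations and estimation of the local H\"older index of a Gaussian process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 33:407--436.

\bibitem[Lepski(1991)]{L91} Lepski, O.~V. (1991). On a problem of adaptive estimation in Gaussian white noise. \emph{Theory Probab. Appl.}, 35:454--466.

\bibitem[Lerner(2010)]{L10} Lerner, N. (2010). \emph{Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators}. Birkh\"auser.

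\bibitem[Maissoro et~al.(2024)]{MPV24} Maissoro, H., Patilea, V., and Vimond, M. (2024). Adaptive estimation for weakly dependent functional times series. arXiv:2403.13706.

\bibitem[Nemirovsky and Yudin(1983)]{NY83} Nemirovsky, A.~S. and Yudin, D.~B. (1983). \emph{Problem Complexity and Method Efficiency in Optimization}. Wiley.

\bibitem[Shen and Hsing(2020)]{SH20} Shen, J. and Hsing, T. (2020). Hurst function estimation. \emph{Ann. Statist.}, 48:838--862.

\bibitem[Szymanski(2022)]{S22} Szymanski, G. (2022). Optimal estimation of the rough Hurst parameter in additive noise. arXiv:2205.13035.

\bibitem[Tsybakov(2009)]{T09} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\bibitem[Wang et~al.(2023)]{WPK23} Wang, S.~G.~W., Patilea, V., and Klutchnikoff, N. (2023). Adaptive functional principal components analysis. arXiv:2306.16091.

\bibitem[Yao et~al.(2005)]{YMW05} Yao, F., M\"uller, H.-G., and Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. \emph{J. Amer. Statist. Assoc.}, 100:577--590.

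\bibitem[Zhang and Wang(2016)]{ZW16} Zhang, X. and Wang, J.-L. (2016). From sparse to dense functional data and beyond. \emph{Ann. Statist.}, 44:2281--2321.

\end{thebibliography}

\end{document}
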